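\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bd}[1]{\boldsymbol{\delta}^1_{#1}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\stem}{\mathrm{stem}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\title{Definable Failures of the Continuum Hypothesis With Small $\bd{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the level at which the Continuum Hypothesis can first fail for definable prewellorderings in the presence of large cardinals. Martin's Maximum produces such a failure at the lowest possible level, by implying $\bd{2}=\omega_2$. We show that every higher projective level can occur as well: for each $n\geq 3$ it is consistent with $\mathsf{ZFC}$ and a proper class of Woodin cardinals that $\bd{n}=\omega_2$. It is also consistent that every projective prewellordering has length less than $\omega_2$ while some prewellordering in $L(\R)$ has length $\omega_2$.
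\end{abstract}

\maketitle

\section*{Introduction}

\noindent The projective ordinal $\bd{n}$ is the supremum of the lengths of the $\boldsymbol{\Delta}^1_n$ prewellorderings of the reals, and $\Theta^{L(\R)}$ is the supremum of the lengths of those in $L(\R)$. A prewellordering of length $\omega_2$ is a counterexample to the Continuum Hypothesis. Since $\bd{1}=\omega_1$ and $\bd{2}\leq\omega_2$, the simplest definable counterexample is the one provided by the equation
$$\bd{2}=\omega_2.$$
This equation is on the list of consequences of Martin's Maximum which Zoble considers in \cite{Z}, and he derives it from Bounded Martin's Maximum, $\mathsf{BMM}$, together with a reflection principle for definable sets. In this paper we ask whether it is the only source of such counterexamples.

\begin{quote}
Assume large cardinals, and suppose that some prewellordering of the reals in $L(\R)$ has length $\omega_2$. Must $\bd{2}=\omega_2$?
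\end{quote}

\noindent Our main theorem is that the answer is no, and that the first counterexample can be postponed to any later projective level, or past all of them. Let $\Theta_{\mathsf{reg}}$ denote the theory
$$\mathsf{ZF}+\mathsf{AD}_{\R}+V=L(P(\R))+\mbox{``$\Theta$ is regular''},$$
which is consistent relative to a Woodin limit of Woodin cardinals by \cite{Sa}.

\begin{thm}\label{main}
Assume $\Theta_{\mathsf{reg}}$ and let $n\geq 3$. For each statement below there is, in a forcing extension with no new reals, a transitive model containing $\R$ which satisfies that statement together with $\mathsf{ZFC}$, $2^{\aleph_0}=\aleph_2$, and ``there is a proper class of Woodin cardinals''.
\begin{enumerate}
\item $\bd{n}=\omega_2$.
\item $\sup_{m}\bd{m}<\omega_2<\Theta^{L(\R)}$.
\end{enumerate}
\end{thm}

The projective ordinals of these models are strictly increasing. So in the model for (1) we have $\bd{2}<\omega_2$, every $\boldsymbol{\Delta}^1_n$ prewellordering has at most $\aleph_1$ classes, and some $\boldsymbol{\Delta}^1_{n+1}$ prewellordering has $\aleph_2$ classes.

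Here is the background. Harrington \cite{H} forced long projective wellorderings, but these are incompatible with Projective Determinacy. Under large cardinals, Foreman and Magidor \cite{FM} showed that reasonable forcing, which includes proper forcing, adds no new classes to a prewellordering in $L(\R)$. Steel and Van Wesep \cite{SV} obtained $\bd{2}=\omega_2$ together with $\mathsf{AD}^{L(\R)}$ by forcing over a model of $\Theta_{\mathsf{reg}}$. Woodin \cite{W} proved that the equation holds in the $\PP_{max}$ extension, and that it follows from the saturation of the nonstationary ideal together with a measurable cardinal. Claverie and Schindler \cite{CS} derived it from $\mathsf{BMM}$ when the nonstationary ideal is precipitous. As far as we know, $\bd{2}=\omega_2$ holds in every earlier model of $\mathsf{ZFC}+\mathsf{AD}^{L(\R)}+\Theta^{L(\R)}>\omega_2$. By Woodin's results, both $\mathsf{BMM}$ and the saturation of the nonstationary ideal must fail in the models of Theorem \ref{main}.

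The forcings of \cite{SV} and \cite{W} which give $\bd{2}=\omega_2$ preserve the $\omega_2$ of the determinacy model, whereas $Col(\omega_1,\R)$ collapses every ordinal below $\Theta$ to $\omega_1$. We need something in between. Theorem \ref{main} is a special case of the following.

\begin{thm}\label{general}
Assume $\Theta_{\mathsf{reg}}$. Let $\Lambda$ be a boldface pointclass which has a universal set, contains $\boldsymbol{\Pi}^1_1$, and is closed under $\exists^{\R}$, countable unions and countable intersections. Let $\lambda$ be the least ordinal greater than the rank of every wellfounded relation in $\Lambda$. Suppose that $\omega_1\leq\kappa_0\leq\kappa$ and that
\begin{enumerate}
\item some prewellordering of $\R$ of length $\kappa$ belongs to $\Lambda$ together with its complement, and
\item there is an ordinal definable scale $(\varphi_i \ | \ i<\omega)$ on a set $P\subseteq\R$ whose norms take values in $\kappa$, with $\varphi_0[P]=\kappa_0$.
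\end{enumerate}
Then in a forcing extension with no new reals there is a transitive model $W\supseteq\R$ of $\mathsf{ZFC}+2^{\aleph_0}=\aleph_2$ with a proper class of Woodin cardinals such that
$$\kappa_0<\omega_2^{W}\leq\lambda.$$
\end{thm}

We force with trees of height $\omega_1$ which split into sets that are large for a filter. Such trees go back to Kanamori \cite{Ka} and to Brown and Groszek \cite{BG}. At a splitting node the generic branch picks a generic code for that node and a generic code for a countable subset of $\kappa$. Generic codes for uncountable ordinals are due to Kechris and Woodin \cite{KW}, though a crude version is enough for us. The second code collapses $\kappa_0$. The first allows us to carry out fusions of length $\omega_1$ with uniformization in place of the Axiom of Choice. The main point is Lemma \ref{tame}: any function on the reals, however complicated, can be computed in $\Lambda$ along a suitable subtree. This is what preserves $\lambda$.

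Our models have continuum $\aleph_2$, so we do not settle Woodin's question from \cite{W} of whether $\mathsf{AD}^{L(\R)}$ allows $\Theta^{L(\R)}>\omega_3$. Nor do we decide whether $\mathsf{BMM}$ alone implies $\bd{2}=\omega_2$.

We first define the forcing and prove the fusion lemma. We then prove Lemma \ref{tame}, wellorder the reals, and finish with the proofs of the two theorems.

\section{Results}

We assume $\Theta_{\mathsf{reg}}$ throughout. We take $\R=\omega^{\omega}$, and we identify finite and infinite sequences of reals or integers with reals in a recursive way. A set of hereditarily countable sets is identified with the set of reals coding its members, and so has a Wadge rank. We will use the following known facts.

\begin{enumerate}
\item[(A)] $\mathsf{DC}$ holds and every relation on $\R$ can be uniformized. For $\beta<\Theta$ the sets of Wadge rank less than $\beta$ form a surjective image of $\R$. For each $B\subseteq\R$, the sets of reals which are ordinal definable from $B$ have Wadge ranks bounded below $\Theta$. See \cite{So} and \cite{L}.

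\item[(B)] If $\gamma<\Theta$, $\pi:\gamma^{\omega}\rightarrow\R$ is continuous and $B\subseteq\R$, then the game on $\gamma$ with payoff $\pi^{-1}[B]$ is determined. Here $\gamma$ is discrete. This is part of $\mathsf{AD}^{+}$, which follows from $\mathsf{AD}_{\R}+\mathsf{DC}$. See \cite{KKMW} and \cite{L}.

\item[(C)] $\Theta$ is a limit of Woodin cardinals of $\HOD$. Indeed the successor members of the Solovay sequence are Woodin in $\HOD$ by Woodin's theorem \cite{KoW}, and they are cofinal in $\Theta$ under $\mathsf{AD}_{\R}$.
\end{enumerate}

Fix $\Lambda,\lambda,\kappa_0,\kappa,P$ and the scale as in Theorem \ref{general}. Let $U\subseteq\R^3$ be a set in $\Lambda$ whose sections $U_d$ are exactly the subsets of $\R^2$ in $\Lambda$. Every ordinal less than $\lambda$ is the rank of a point in some wellfounded $U_d$, so $\lambda<\Theta$. Let $y\mapsto |y|$ be the rank function of the given prewellordering of length $\kappa$. The Coding Lemma (7D.5 of \cite{M}) gives us one more fact.

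\begin{enumerate}
\item[(D)] For every $S\subseteq\kappa^{<\omega}\times\omega^{<\omega}$ there is a real $d$, called an \emph{index} of $S$, such that
$$U_d=\{((y_0,\dots,y_{k-1}),a) \ | \ ((|y_0|,\dots,|y_{k-1}|),a)\in S\}.$$
\end{enumerate}

We begin with the two kinds of codes. Let $T$ be the tree on $\omega\times\kappa$ of the scale. For $f\in\kappa^{\omega}$ let $\Phi(f)$ be the characteristic function of the tree
$$\{(a,b)\in\omega^{<\omega}\times\omega^{<\omega} \ | \ (a,f\circ b)\in T\}.$$
Thus $\Phi:\kappa^{\omega}\rightarrow\R$ is continuous. A subset of $\kappa^{\omega}$ is \emph{comeager} if it contains a countable intersection of dense open sets. Such a set contains, for any countable $X\subseteq\kappa$, a function whose range includes $X$.

A \emph{node} is an element of $\R^{<\omega_1}$. If $s$ is a node of length $\delta>0$ and $e\in\delta^{\omega}$, let $s*e$ be the real which records
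$$\{(m,n) \ | \ e(m)\leq e(n)\}\quad\mbox{and}\quad (s(e(n)) \ | \ n<\omega).$$
If $e$ is onto $\delta$ we call $s*e$ a \emph{code} for $s$. In that case it determines both $s$ and $e$. For $\delta\geq 2$ let $\F_s$ consist of the sets $B\subseteq\R$ such that

\begin{quote}
for comeager many $e\in\delta^{\omega}$, the set of $f\in\kappa^{\omega}$ with $(s*e,\Phi(f))\in B$ is comeager.
\end{quote}

\noindent This is a countably complete filter, and each of its members has more than one element.

A node of a tree \emph{splits} if it has more than one immediate successor. Let $\PP$ consist of the nonempty trees $p\subseteq\R^{<\omega_1}$ such that

\begin{enumerate}
\item the union of a countable chain in $p$ belongs to $p$,
\item every node of $p$ has an extension which splits in $p$,
\item the union of a nonempty countable chain of splitting nodes splits, and
\item if $s$ splits then $\lh(s)\geq 2$ and $\{z \ | \ s\cat z\in p\}\in\F_s$.
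\end{enumerate}

\noindent The order is inclusion. The tree of all nodes comparable with a fixed node of length $2$ is a condition. Two incomparable nodes of $p$ part at a splitting node, so each $s\in p$ has a least splitting extension. For $s=\emptyset$ this is called $\stem(p)$. For $s\in p$, the set $p_s$ of nodes of $p$ comparable with $s$ is a condition. Note that $\PP$ is ordinal definable.

\begin{lem}\label{closed}
If $(p_n \ | \ n<\omega)$ is descending in $\PP$ then $p=\bigcap_n p_n$ is a condition, and a node splits in $p$ if and only if it splits in every $p_n$.
\end{lem}

\begin{proof}
The statement about splitting follows from the countable completeness of the filters $\F_s$, and it gives (3) and (4). Clause (1) is clear, and $\emptyset\in p$. For (2), let $s\in p$ and let $s_n$ be the least extension of $s$ which splits in $p_n$. If $m\geq n$ then $s_m$ splits in $p_n$, so $s_n\subseteq s_m$. Hence $\bigcup_m s_m$ splits in every $p_n$.
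\end{proof}

By $\mathsf{DC}$, forcing with $\PP$ adds no countable sequences of ground model sets. Let $G\subseteq\PP$ be generic and put
$$K=\bigcup\{\stem(p) \ | \ p\in G\}.$$
An induction shows that every node of a condition has extensions of arbitrarily large countable length, so $K\in\R^{\omega_1}$. If $p\in G$ and $s$ is a proper initial segment of $K$ then $s\in p$ and $p_s\in G$.

\begin{lem}\label{collapse}
In $V[G]$ there is a map from $\omega_1$ onto $\kappa_0$.
\end{lem}

\begin{proof}
If $y$ is the characteristic function of a tree on $\omega\times\omega$ and $k<\omega$, let $o(y,k)$ be the supremum of the ordinals $\varphi_0(x)$ such that $x\in P$ and the tree has a branch $(x,b)$ with $b(0)=k$. Otherwise let $o(y,k)=0$.

Let $\xi<\kappa_0$ and $p\in\PP$, and let $s=\stem(p)$. Take $x_0\in P$ with $\varphi_0(x_0)=\xi$. There are $e$ and $f$ such that $s\cat(s*e,\Phi(f))\in p$ and the range of $f$ contains every $\varphi_i(x_0)$. Let $f(k)=\xi$. If $(x,b)$ is a branch through the tree given by $\Phi(f)$ and $b(0)=k$, then $(x,f\circ b)$ is a branch through $T$, so $x\in P$ and $\varphi_0(x)\leq\xi$. There is such a branch with $x=x_0$. Thus $o(\Phi(f),k)=\xi$.

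By density, every $\xi<\kappa_0$ has the form $o(y,k)$ where $y$ is the second coordinate of an entry of $K$.
\end{proof}

We state the fusion lemma for an auxiliary partial order, as we will need it for three different ones.

\begin{lem}\label{fusion}
Let $Q$ be a partial order whose elements are sets of reals, let $q\mapsto p(q)$ be an order preserving map from $Q$ to $\PP$, and let $(D_{\alpha} \ | \ \alpha<\omega_1)$ be a sequence of subsets of $Q$. Suppose that whenever $\alpha<\omega_1$, $C$ is a nonempty countable chain in $Q$, and $s$ is the stem of $\bigcap_{q\in C}p(q)$, the filter $\F_s$ contains the set of $z$ such that
\begin{equation}
\mbox{$C$ has a lower bound $r\in D_{\alpha}$ with $s\cat z\subseteq\stem(p(r))$.}\tag{$\dagger$}
\end{equation}
Then for every $q^*\in Q$ there are a condition $p^*\subseteq p(q^*)$, pairwise disjoint antichains $M_{\alpha}\subseteq p^*$ for $\alpha<\omega_1$, and an assignment of $q_t\in D_{\alpha}$ to each $t\in M_{\alpha}$, such that
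\begin{enumerate}
\item $t=\stem(p(q_t))$ and $p^*_t\subseteq p(q_t)$,
\item $q_{t'}\leq q_t\leq q^*$ whenever $t\subseteq t'$ are in $\bigcup_{\alpha}M_{\alpha}$,
\item every node of $p^*$ has a proper extension in some $M_{\alpha}$, and
\item $p^*$ forces that $K$ has an initial segment $t_{\alpha}\in M_{\alpha}$ for each $\alpha$, and that these increase with $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q_{\beta}$ be the set of elements of $Q$ of Wadge rank less than $\beta$. For $\beta<\Theta$, the triples $(\alpha,C,z)$ with $C\subseteq Q_{\beta}$ form a surjective image of $\R$. As $\Theta$ is regular, there is a least $\beta'>\beta$ below $\Theta$ such that each of these triples which satisfies $(\dagger)$ has a witness in $Q_{\beta'}$. Iterating $\omega_1$ times, we find $\beta<\Theta$ such that $q^*\in Q_{\beta}$ and every triple with $C\subseteq Q_{\beta}$ which satisfies $(\dagger)$ has a witness in $Q_{\beta}$.

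Fix a surjection $c\mapsto q[c]$ from $\R$ onto $Q_{\beta}$ and a real $c^*$ with $q[c^*]=q^*$. By uniformization there is a function $N$ as follows. Given a real coding $\alpha$, a sequence $(c_n \ | \ n<\omega)$ and a real $z$, such that $C=\{q[c_n] \ | \ n<\omega\}$ is a chain and $(\dagger)$ holds, $N$ returns a real $c$ for which $q[c]$ is a witness.

We define antichains $L_{\alpha}$ of nodes by recursion on $\alpha<\omega_1$. To each $s\in L_{\alpha}$ we attach reals $(c^s_{\xi} \ | \ \xi<\alpha)$ such that the $q[c^s_{\xi}]$ descend below $q^*$ and $s$ is the stem of $\bigcap_{q\in C_s}p(q)$, where
$$C_s=\{q^*\}\cup\{q[c^s_{\xi}] \ | \ \xi<\alpha\}.$$
Each $s\in L_{\alpha}$ will properly extend exactly one member of each earlier $L_{\xi}$, and its attached sequence will extend theirs. In particular $\alpha\leq\lh(s)$.

Let $L_0=\{\stem(p(q^*))\}$. For $s\in L_{\alpha}$ let $B_s$ be the set of $z$ which satisfy $(\dagger)$ for $\alpha$ and $C_s$, and whose first coordinate is a code $s*e$ for $s$. Then $B_s\in\F_s$. A given $z\in B_s$ determines $e$. From $e$ we get, without any choices, a real coding $\alpha$ and the sequence whose $n$th term is $c^s_{e(n)}$ if $e(n)<\alpha$ and is $c^*$ otherwise. Apply $N$ to these and $z$ to get a real $c$. Put $t=\stem(p(q[c]))$ into $L_{\alpha+1}$, attach to it the sequence for $s$ followed by $c$, and let $q_t=q[c]$.

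For limit $\alpha$ let $L_{\alpha}$ consist of the unions $s$ of increasing sequences $(s_{\xi} \ | \ \xi<\alpha)$ with $s_{\xi}\in L_{\xi}$, and attach to $s$ the union of their sequences. For each $q\in C_s$, all sufficiently late $s_{\xi}$ split in $p(q)$, so $s$ does too. By Lemma \ref{closed}, $s$ splits in $\bigcap_{q\in C_s}p(q)$. Every node of this intersection is comparable with each $s_{\xi}$ and hence with $s$. So $s$ is its stem.

Let $p^*$ be the set of initial segments of members of $L=\bigcup_{\alpha}L_{\alpha}$, and let $M_{\alpha}=L_{\alpha+1}$. The set $L$ is closed under unions of nonempty countable chains. A node of $p^*$ outside $L$ has a least extension in $L$, and all its extensions in $p^*$ are comparable with that one. The immediate successors of $s\in L$ are the nodes $s\cat z$ with $z\in B_s$. Thus $p^*$ is a condition whose set of splitting nodes is $L$. Clauses (1) to (3) hold by construction, and (4) follows by induction on $\alpha$.
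\end{proof}

Next we need that functions are continuous on a large set, in a form which can be checked from countably much information. Let $\T$ be a tree of finite sequences with no terminal nodes and let $g:[\T]\rightarrow\R$. A \emph{reading} of $g$ is a monotone map $\rho:\T\rightarrow\omega^{<\omega}$ such that

\begin{enumerate}
\item every $u\in\T$ has an extension $v\in\T$ with $\rho(v)$ longer than $\rho(u)$, and
\item if $x\in[\T]$ and $\bigcup_k\rho(x\rest k)$ is infinite then it equals $g(x)$.
\end{enumerate}

\noindent When this union is infinite we say that $\rho$ \emph{reads} $x$. By (1), the set of such $x$ is a countable intersection of dense open sets. The next proof is the familiar unfolding of the Banach--Mazur game (see \cite{Ke2}).

\begin{lem}\label{reading}
The function $g$ has a reading in each of the following cases.
\begin{enumerate}
\item $\T\subseteq\R^{<\omega}$.
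\item $\T=\kappa^{<\omega}$ and $g=h\circ\Phi$ for some $h:\R\rightarrow\R$.
\end{enumerate}
\end{lem}

\begin{proof}
Two players build a chain $u_0\subsetneq v_0\subsetneq u_1\subsetneq v_1\subsetneq\cdots$ in $\T$. Player I plays $u_n$, and II plays $v_n$ together with an integer $i_n$. Player II wins if $g(\bigcup_n u_n)=(i_n \ | \ n<\omega)$. The game is determined, by $\mathsf{AD}_{\R}$ in the first case and by (B) in the second.

Suppose $\Sigma$ is a strategy for I. Enumerate $\omega^{<\omega}$ so that each sequence comes after its proper initial segments. Following this enumeration we use $\mathsf{DC}$ to define positions $\pi_a$ which obey $\Sigma$ and end with a move of I, in such a way that all nodes played in any of them form a chain. Let $\pi_{\emptyset}$ be the opening move. To get $\pi_{a\cat i}$, let II continue $\pi_a$ by playing $i$ and a node which properly extends all nodes used so far, and let $\Sigma$ answer. Let $x$ be the union of the chain. Then $\bigcup_n\pi_{g(x)\rest n}$ is a play by $\Sigma$ which produces $x$ and which II wins.

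So II has a winning strategy $\Sigma$. We associate to each $w\in\T$ a position by $\Sigma$, starting from the empty position. As long as I has a move $u$ to which $\Sigma$ answers with some $v\subseteq w$, we add the round for which $v$ is shortest and, subject to this, $u$ is shortest. Let $\rho(w)$ list the integers in the final position.

If $w\subseteq w'$ then the position for $w'$ extends the position for $w$, so $\rho$ is monotone. If I continues the position for $w$ with a node extending $w$, and $\Sigma$ answers with $w'$, then $\rho(w')$ is longer than $\rho(w)$. Finally, if $\bigcup_k\rho(x\rest k)$ is infinite then the positions for the $x\rest k$ form a full play by $\Sigma$ which produces $x$, so this union is $g(x)$.
\end{proof}

We come to the main lemma. Note that there is no bound on the complexity of $F$ or of $p$.

\begin{lem}\label{tame}
Let $p\in\PP$ and $F:\R\rightarrow\R$. There are a condition $p^*\subseteq p$ and a set $E\in\Lambda$ contained in the graph of $F$ such that every nonempty node of $p^*$ has a code in the domain of $E$.
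\end{lem}

\begin{proof}
Let $S$ be the set of splitting nodes of $p$. Let $\T$ be the tree of finite sequences
$$u=((t_j*e_j,k_j,x_j) \ | \ j<n)$$
such that $t_0\subseteq t_1\subseteq\cdots$ belong to $S$, each $t_j*e_j$ is a code, $k_j<\omega$ and $x_j\in\R$. For $u$ in $\T$ or in $[\T]$, let $t_u=\bigcup_j t_j$ and let $e_u$ be the sequence of the ordinals $e_j(k_j)$.

Using $\mathsf{DC}$, uniformization, Lemma \ref{reading} and (D), we close off in $\omega$ steps to get a countable set $\A$ of functions from $\R$ to $\R$ with the following properties.

\begin{enumerate}
\item[(a)] $\A$ contains the total recursive functions, the function $F$, the characteristic function of the set of codes for members of $S$, and a function which sends each $r\in[\T]$ to $t_r*e_r$.
\item[(b)] $\A$ is closed under composition and pairing. It contains Skolem functions for the structure $\mathfrak{A}$ obtained by adding the members of $\A$ to the standard model of second order arithmetic.
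\item[(c)] For each $g\in\A$, the set $\A$ contains a reading $\rho_g$ of $g\rest[\T]$, extended by $\rho_g(u)=\emptyset$ for $u\notin\T$.
\item[(d)] For each $g\in\A$, the set $\A$ contains a function $d_g$ such that $d_g(x)$ is always an index of a reading $\rho_{g,x}$ of the map $f\mapsto g(x,\Phi(f))$ on $\kappa^{\omega}$.
\end{enumerate}

\noindent Let $J(x)=(g(x) \ | \ g\in\A)$, which we regard as a real, and let $\A(x)=\{g(x) \ | \ g\in\A\}$.

We now set up rules for computing $J$. They concern pairs $(x,w)$ where $w=(w_g \ | \ g\in\A)$ is a proposed value of $J(x)$. A \emph{derivation} is a countable wellordered sequence of pairs $(x,w)$, each of which satisfies one of the following.

\begin{enumerate}
\item[(R0)] $x=0$ and $w=J(0)$.
\item[(R1)] There are an earlier pair $(x',w')$ and $h\in\A$ such that $x=w'_h$ and $w_g=w'_{g\circ h}$ for all $g\in\A$.
\item[(R2)] Regarding $x$ as a member of $\R^{\omega}$, for all $g\in\A$ and $m<\omega$ there is an earlier pair of the form $(x\rest k,w')$ such that $w_g\rest m\subseteq w'_{\rho_g}$.
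\item[(R3)] There are an earlier pair $(x',w')$ and reals $(y_j \ | \ j<\omega)$ such that $x=(x',\Phi(f))$, where $f(j)=|y_j|$, and such that for all $g\in\A$ and $m<\omega$ there are $k$ and $a\supseteq w_g\rest m$ with
$$((y_0,\dots,y_{k-1}),a)\in U_{w'_{d_g}}.$$
\end{enumerate}

\noindent Call a real $x$ \emph{tame} if $(x,J(x))$ occurs in a derivation.

\begin{claim}\label{rules}
The pairs which occur in derivations form a set in $\Lambda$ which is contained in the graph of $J$. Moreover,
\begin{enumerate}
\item $0$ is tame, and if $x$ is tame then so is every member of $\A(x)$,
\item if $r\in[\T]$ is read by every $\rho_g$ and each $r\rest k$ is tame, then $r$ is tame, and
\item if $x$ is tame then $(x,\Phi(f))$ is tame for comeager many $f\in\kappa^{\omega}$.
\end{enumerate}
\end{claim}

\begin{proof}
Present a derivation by a wellordering of a subset of $\omega$ together with a sequence of pairs. Being a wellordering is $\Pi^1_1$, and (R0), (R1) and (R2) are Borel conditions. By (D), applied to $T$ and to its complement, the equation $x=(x',\Phi(f))$ is a $\Lambda$ condition on $x$, $x'$ and the $y_j$. Since $U\in\Lambda$, the closure properties of $\Lambda$ show that (R3) is a $\Lambda$ condition, and then that the set of pairs occurring in derivations is in $\Lambda$.

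We check by induction along a derivation that $w=J(x)$. This is clear for (R0) and (R1). In (R2) we have $w'_{\rho_g}=\rho_g(x\rest k)$. These sequences have unbounded length, so $x\in[\T]$ and $\rho_g$ reads $x$, whence $w_g=g(x)$. In (R3) the real $w'_{d_g}$ is an index of $\rho_{g,x'}$. So $\rho_{g,x'}$ reads $f$ and $w_g=g(x',\Phi(f))$.

Clause (1) follows from (R0) and (R1). For (2), concatenate derivations for the $r\rest k$ and apply (R2). For (3), note that comeager many $f$ are read by every $\rho_{g,x}$, and apply (R3).
\end{proof}

Let $E$ be the set of pairs $(x,w_F)$ such that $(x,w)$ occurs in a derivation. Then $E\in\Lambda$, and $E$ is the restriction of $F$ to the tame reals. It remains to find $p^*\subseteq p$ all of whose nonempty nodes have tame codes.

A \emph{hull} is a nonempty countable set of tame reals which is closed under pairing and under the functions in $\A$. By (b), a hull is an elementary substructure of $\mathfrak{A}$. If $x$ is tame then $\A(x)$ is a hull. For a hull $\sigma$ and a node $s$ let
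$$S(s,\sigma)=\{t\in S \ | \ t\subseteq s\mbox{ and $t$ has a code in }\sigma\}.$$
A set $D\subseteq S$ is \emph{dense} if every member of $S$ has an extension in $D$. We say that $s$ is \emph{$\sigma$-generic} if $s=\bigcup S(s,\sigma)$ and $S(s,\sigma)$ meets every dense set whose set of codes is definable over $\mathfrak{A}$ from parameters in $\sigma$. Such a node belongs to $S$. There are only countably many dense sets to meet, so by elementarity every node of $p$ with a code in $\sigma$ has a $\sigma$-generic extension.

\begin{claim}\label{step}
Suppose $\sigma$ is a hull, $s$ is $\sigma$-generic and $\delta=\lh(s)$. For comeager many $e\in\delta^{\omega}$ there is a tame real $r$ such that $\sigma\cup\{s*e\}\subseteq\A(r)$.
\end{claim}

\begin{proof}
Let $\T'$ be the countable tree of those $u\in\T\cap\sigma$ with $t_u\subseteq s$. We first show that, given $u\in\T'$, $g\in\A$ and $m<\omega$, there is $v\supseteq u$ in $\T'$ with $\lh(\rho_g(v))\geq m$.

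Let $D$ consist of the members of $S$ which are incomparable with $t_u$, together with the nodes $t_v$ for nonempty $v\supseteq u$ in $\T$ with $\lh(\rho_g(v))\geq m$. Then $D$ is dense. Indeed, if $t\in S$ is comparable with $t_u$, we can append to $u$ an entry containing a code for $t\cup t_u$, and then extend further until $\rho_g$ is long enough. As $D$ is definable from $u$, there is $t\in D\cap S(s,\sigma)$. This node is comparable with $t_u$, so $t=t_v$ for some $v$ as above. By elementarity there is such a $v$ in $\sigma$, and then $v\in\T'$.

It follows that in the Polish space $[\T']$ there is a dense $G_{\delta}$ set $Y$ of branches $r$ such that every $\rho_g$ reads $r$, every member of $\sigma$ is one of the reals $x_j$ in $r$, and $t_r=s$. Each $r\in Y$ is tame by Claim \ref{rules}, and $\sigma\cup\{s*e_r\}\subseteq\A(r)$ by (a).

Consider the continuous map $r\mapsto e_r$ from $[\T']$ to $\delta^{\omega}$. Given $u\in\T'$ and $\beta<\delta$, there is $t\in S(s,\sigma)$ which extends $t_u$ and has length greater than $\beta$. If $t*e'\in\sigma$ is a code for $t$ and $e'(k)=\beta$, then $v=u\cat(t*e',k,0)$ is in $\T'$ and $e_v=e_u\cat\beta$. So our map sends the basic open set given by $u$ onto the basic open set given by $e_u$. It is therefore open and surjective, and preimages of meager sets are meager. Hence the image of $Y$ is not meager in any nonempty open set. Being analytic, it is comeager.
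\end{proof}

Let $Q$ consist of the pairs $(s,\sigma)$ where $\sigma$ is a hull and $s$ is $\sigma$-generic, with $(s',\sigma')\leq(s,\sigma)$ if $s\subseteq s'$ and $\sigma\subseteq\sigma'$. It is nonempty because $\A(0)$ is a hull. Map $(s,\sigma)$ to the condition $p_s$ and let $D_{\alpha}=Q$ for all $\alpha$. We verify the hypothesis of Lemma \ref{fusion}.

Let $C$ be a nonempty countable chain in $Q$ and let $(s,\sigma)$ be its coordinatewise union. Finitely many parameters from $\sigma$ lie in a single hull from $C$, so $(s,\sigma)\in Q$. The intersection of the corresponding conditions is $p_s$, whose stem is $s$. For comeager many $e$, the function $e$ is onto $\lh(s)$ and there is $r$ as in Claim \ref{step}. For such $e$ and $r$, and for comeager many $f$, the real $(r,\Phi(f))$ is tame. Then $\A(r,\Phi(f))$ is a hull which includes $\sigma$ and contains $(s*e,\Phi(f))$.

Thus $\F_s$ contains the set of $z$ such that $s\cat z\in p$, the first coordinate of $z$ is a code for $s$, and $z$ belongs to some hull $\sigma'\supseteq\sigma$. For such $z$ and $\sigma'$ the node $s\cat z$ has a code in $\sigma'$, so it has a $\sigma'$-generic extension $s'$. The pair $(s',\sigma')$ witnesses $(\dagger)$.

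Let $p^*\subseteq p$ be given by Lemma \ref{fusion}. A nonempty node $t$ of $p^*$ is a proper initial segment of $s$ for some $(s,\sigma)\in Q$. So $t=t'\rest e'(k)$ for some code $t'*e'\in\sigma$ and some $k<\omega$. By elementarity $t$ has a code in $\sigma$, and this code is tame.
\end{proof}

For a real $d$, let $d[K]$ be the union of all nodes having a code $y$ such that $(x,y)\in U_d$ for some code $x$ of an initial segment of $K$.

\begin{lem}\label{bound} \
\begin{enumerate}
\item In $V[G]$ every function from $\omega_1$ to $\lambda$ is bounded.
\item In $V[G]$ every function from $\omega_1$ to $\R$ equals $d[K]$ for some real $d$.
\item For some $\beta<\Theta$ the conditions of Wadge rank less than $\beta$ are dense in $\PP$.
\end{enumerate}
\end{lem}

\begin{proof}
The hypothesis of Lemma \ref{fusion} holds when $Q$ is $\PP$ below a given condition, the map is the identity, and the sets $D_{\alpha}$ are dense.

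For (1), work below a condition which forces $\dot{h}:\omega_1\rightarrow\lambda$, and let $D_{\alpha}$ consist of the conditions deciding $\dot{h}(\alpha)$. Let $p^*$, $M_{\alpha}$ and $q_t$ be given by Lemma \ref{fusion}. By uniformization there is $F:\R\rightarrow\R$ such that $U_{F(x)}$ is always wellfounded, and such that if $x$ is a code for $t\in M_{\alpha}$ then the rank of $U_{F(x)}$ is at least the value which $q_t$ assigns to $\dot{h}(\alpha)$. Apply Lemma \ref{tame} to $p^*$ and $F$ to get $p^{**}\subseteq p^*$ and $E$. The relation
$$(d,x)\prec(d',x')\iff d=d'\in\mathrm{ran}(E)\mbox{ and }(x,x')\in U_d$$
is wellfounded and belongs to $\Lambda$. Let $\xi<\lambda$ be its rank. Suppose $p^{**}\in G$ and $\alpha<\omega_1$. Then $t_{\alpha}\in p^{**}$, so $t_{\alpha}$ has a code in the domain of $E$. Also $q_{t_{\alpha}}\in G$. Hence $h(\alpha)\leq\xi$.

For (2), argue in the same way with $\dot{h}:\omega_1\rightarrow\R$, letting $D_{\alpha}$ consist of the conditions deciding $\dot{h}\rest(\alpha+1)$. If $x$ is a code for $t\in M_{\alpha}$, let $F(x)$ be a code for the sequence decided by $q_t$. For all other $x$ let $F(x)$ be a fixed real which is not a code. If $E=U_d$ then $p^{**}$ forces $\dot{h}=d[K]$.

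For (3), let $X_d$ consist of the empty node and the nodes which have a code $x$ with $(x,1)\in U_d$. Given $p$, apply Lemma \ref{tame} to the characteristic function of the set of codes for nodes of $p$. If $E=U_d$ then $p^*\subseteq X_d\subseteq p$. Since $\Theta$ is regular, there is $\beta<\Theta$ such that every $X_d$ which includes a condition includes one of Wadge rank less than $\beta$. This $\beta$ is as required.
\end{proof}

Let $\mu=\omega_2^{V[G]}$. By Lemmas \ref{collapse} and \ref{bound},
$$\kappa_0<\mu\leq\lambda.$$
In $V[G]$ let $\LL=\R^{<\mu}$, ordered by end extension. A nonempty $l\in\LL$ can be described by an $\omega_1$-sequence of reals, which records $l\circ b$ and the prewellordering of $\omega_1$ induced by $b$ for some surjection $b:\omega_1\rightarrow\lh(l)$. Call a real $d$ a \emph{label} for $l$ if $d[K]$ describes $l$ in this way. Every nonempty condition has a label by Lemma \ref{bound}. A label provides a surjection from $\omega_1$ onto $\lh(l)$. So if a chain in $\LL$ is given by a sequence of at most $\omega_1$ labels, then its union is a condition.

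\begin{lem}\label{distributive}
In $V[G]$, the intersection of any $\omega_1$-sequence of dense open subsets of $\LL$ is dense.
\end{lem}

\begin{proof}
Suppose $p_0$ forces that $(\dot{O}_{\alpha} \ | \ \alpha<\omega_1)$ is such a sequence and that $d_0$ is a label. In $V$ let $Q$ consist of the pairs $(p,u)$ where $p\subseteq p_0$ is a condition, $u\in\R^{<\omega_1}$ begins with $d_0$, and $p$ forces that the entries of $u$ are labels for a descending sequence in $\LL$. Put $(p',u')\leq(p,u)$ if $p'\subseteq p$ and $u\subseteq u'$, and map $(p,u)$ to $p$. Let $D_{\alpha}$ consist of those $(p,u)$ such that $p$ forces that some entry of $u$ labels a member of $\dot{O}_{\alpha}$.

Given a nonempty countable chain in $Q$, let $p$ be the intersection of its first coordinates and $u$ the union of its second coordinates. Let $s=\stem(p)$ and suppose $s\cat z\in p$. It is forced by $p$ that the conditions labeled by $u$ have a common extension in $\dot{O}_{\alpha}$. So there are $p'\subseteq p_{s\cat z}$ and a real $d$ such that $p'$ forces that $d$ labels such an extension. Then $(p',u\cat d)$ witnesses $(\dagger)$.

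Apply Lemma \ref{fusion} below $(p_0,(d_0))$, and write $q_t=(p^t,u^t)$. If $p^*\in G$ then every $p^{t_{\alpha}}$ is in $G$. Hence $\bigcup_{\alpha}u^{t_{\alpha}}$ is a sequence of at most $\omega_1$ labels for a chain which meets every $O_{\alpha}$. The union of this chain is a condition in $\bigcap_{\alpha}O_{\alpha}$ which extends the condition labeled by $d_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $H:\mu\rightarrow\R$ be $\LL$-generic over $V[G]$. By Lemma \ref{distributive}, every $\omega_1$-sequence of ordinals or of reals in $V[G][H]$ belongs to $V[G]$. So $V[G][H]$ has the same reals as $V$, and its $\omega_2$ is $\mu$. By density, every $\omega_1$-sequence of reals occurs as a block of consecutive values of $H$.

Suppose that $W\subseteq V[G][H]$ is a transitive model of $\mathsf{ZFC}$ with $H\in W$. Then $W$ contains all reals and all subsets of $\omega_1$. Hence $\omega_2^W=\mu$ and $W\models 2^{\aleph_0}\leq\aleph_2$. If $\mathsf{CH}$ held in $W$ then, since $\lambda<\Theta$, there would be a map from $\omega_1$ onto $\lambda$ in $V[G][H]$, and so in $V[G]$. This is contrary to Lemma \ref{bound}. It therefore suffices to find such a $W$ with a proper class of Woodin cardinals. For this we use a form of Vop\v{e}nka's argument. In what follows $\HOD$ and $\Theta$ are those of $V$.

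The iteration $\PP*\dot{\LL}$ is ordinal definable. Let $\mathbb{B}\in\HOD$ be the canonical copy on an ordinal of its algebra of ordinal definable regular open sets. If $D\in\HOD$ is dense in $\mathbb{B}$, then the union of the corresponding open sets is dense in $\PP*\dot{\LL}$. Otherwise the conditions with no extension in this union would form a nonzero element of $\mathbb{B}$ incompatible with every member of $D$. So $G*H$ induces a filter $g\subseteq\mathbb{B}$ which is generic over $\HOD$. The map sending $(\alpha,m,n)$ to the Boolean value of $\dot{H}(\alpha)(m)=n$ is ordinal definable, so $H\in\HOD[g]$.

We claim that $\mathbb{B}$ has size less than $\Theta$. By Lemma \ref{bound}, the iteration has a dense subset whose members are given by a condition of Wadge rank less than $\beta$ and a label. Thus there is a map $\pi$ from $\R$ onto a dense subset of $\PP*\dot{\LL}$ which is ordinal definable from some $B\subseteq\R$. A regular open set is determined by its preimage under $\pi$, so $\mathbb{B}$ injects into the family of sets of reals which are ordinal definable from $B$. By (A), $\mathbb{B}$ is a surjective image of $\R$, which proves the claim.

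By (C) and the regularity of $\Theta$, the ordinal $\Theta$ is an inaccessible limit of Woodin cardinals in $\HOD$. Small forcing preserves this. So $W=V_{\Theta}^{\HOD[g]}$ is as desired.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the following consequences of $\mathsf{AD}$, for which see \cite{Ke1} and \cite{M}. The ordinals $\bd{n}$ form a strictly increasing sequence of regular successor cardinals, and $\bd{n}$ is the least ordinal greater than the rank of every wellfounded $\boldsymbol{\Sigma}^1_n$ relation. For odd $m$ we have $\bd{m+1}=(\bd{m})^{+}$. Also for odd $m$, a complete $\Pi^1_m$ set $P_m$ carries a $\Pi^1_m$ scale, each of whose norms maps onto $\bd{m}$ and is bounded on every $\boldsymbol{\Sigma}^1_m$ subset of $P_m$. The projective ordinals and $\Theta^{L(\R)}$ are the same in $V$ as in the model $W$ of Theorem \ref{general}, which has the same reals and has height $\Theta$.

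For (1), let $\Lambda=\boldsymbol{\Sigma}^1_n$, so that $\lambda=\bd{n}$, and let $\kappa_0$ be the cardinal predecessor of $\lambda$ in $V$. If $n$ is even, let $\kappa=\kappa_0=\bd{n-1}$ and use the scale on $P_{n-1}$. If $n$ is odd, restrict the scale on $P_n$ to
$$P=\{x\in P_n \ | \ \varphi_0(x)<\kappa_0\}.$$
This is a scale on a $\boldsymbol{\Delta}^1_n$ set, so its norms take values in some $\kappa$ with $\kappa_0\leq\kappa<\lambda$. In both cases $\kappa<\bd{n}$, so $\kappa$ is the length of a $\boldsymbol{\Delta}^1_n$ prewellordering of $\R$. Theorem \ref{general} gives $W$ with $\kappa_0<\omega_2^W\leq\lambda$. Since $\omega_2^W=\mu$ is a cardinal of $V$, it equals $\bd{n}$.

For (2), let $\Lambda$ be the class of inductive sets and let $\kappa=\kappa_0=\sup_m\bd{m}$. Let $P$ be the disjoint union of the sets $P_m$ for odd $m$, with the scale obtained from the least ordinal definable scale of the above kind on each piece. Placing projective prewellorderings end to end gives a prewellordering of length $\kappa$. Both it and its complement are countable unions of projective sets, and so are inductive. The universal set $U$ belongs to $L(\R)$, so $\lambda<\Theta^{L(\R)}$. Theorem \ref{general} now gives $W$ with
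$$\sup_m\bd{m}<\omega_2^W\leq\lambda<\Theta^{L(\R)}.\qedhere$$
\end{proof}

\end{document}
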